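\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mX}{\mathbb X}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mP}{\mathbb P}
\newcommand{\mF}{\mathbb F}
\newcommand{\kk}{\kappa}
\newcommand{\ti}{\tilde}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bL}{\overline{\Lambda}}

\begin{document}

\title{Sharp bounds for the codimension of the singular locus}
\author{Claude}
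\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar P$ be a family of $c$ polynomials of degrees $\le d$ over a perfect field. We show that if $r_{nc}(\bar P)\ge\gamma(d)\,cm$, then $\bar P$ defines a complete intersection which is smooth outside of codimension $m$. The dependence on $c$ and $m$ is optimal; earlier bounds were at best quadratic in $c$. Over infinite perfect fields one can take $\gamma(d)=38d^32^d$, which is optimal up to a power of $d$. The main step is geometric. If every nontrivial rational linear combination of $\bar P$ has Birch rank at least $b$, where $b\ge 38c\min(d,1+\ln c)$, then the singular locus has codimension at least $b/c-45$. This is sharp apart from the values of the two absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a finite-dimensional $k$-vector space $V$. A family $\bar P=\{P_i\}_{1\le i\le c}$ of polynomials on $V$ cuts out a subscheme $\mX_{\bar P}$. Let $\mX_{\bar P}^{\sing}\subset\mX_{\bar P}$ be the locus where $dP_1,\dots,dP_c$ are linearly dependent, and put
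\[
\kk(\bar P):=\dim V-c-\dim\mX^{\sing}_{\bar P}.
\]
A component of $\mX_{\bar P}$ of codimension $<c$ lies in $\mX_{\bar P}^{\sing}$. So if $\kk(\bar P)\ge0$, then $\mX_{\bar P}$ is a complete intersection, and $\kk(\bar P)$ is the codimension in $\mX_{\bar P}$ of its singular locus.

We compare $\kk$ with three invariants of a form $P$. The \emph{rank} $r(P)$, or strength, is the least number of reducible forms over $k$ with sum $P$. The \emph{nc-rank} $r_{nc}(P)$ is the rank of the associated multilinear form $\ti P$. The \emph{Birch rank} $\br(P)$ is the codimension of $\mX_P^{\sing}$ in $V$. For an inhomogeneous polynomial one uses the leading form, and for a family one takes the minimum over the nontrivial linear combinations \emph{with coefficients in $k$} (see Section \ref{sec-def}).

The starting point is a result of Ananyan and Hochster \cite{ah}.

\begin{claim}\label{ah}
There is a function $C(d,c,m)$ such that, over an algebraically closed field, every family $\bar P$ of $c$ forms of degrees $\le d$ with $r(\bar P)\ge C(d,c,m)$ has $\kk(\bar P)\ge m$.
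\end{claim}

Kazhdan and Ziegler \cite{kz} gave an effective version, with the hypothesis $r_{nc}(\bar P)\ge\gamma(1+m)^{\gamma}$, where $\gamma=\gamma(c,d)$. Kazhdan, Lampert and Polishchuk \cite{klp}, building on Schmidt \cite{schmidt}, showed that $r(\bar P)\ge(d-1)(m+2c-1)$ suffices for forms of the same degree $d$ over an algebraically closed field in which $d\neq0$. Over other fields a single polynomial is already a difficult case. There, linear bounds were found by Baily and Lampert \cite{bl} for many infinite fields, and by Chen and Ye for all infinite perfect fields \cite{cy2} and all finite fields \cite{cy3}. To pass from one form to $c$ forms of the same degree one uses an argument of Polishchuk with Galois conjugates (see \cite{lz} and \cite[\S2.2]{bl}), which gives
\begin{equation}\label{old}
\kk(\bar P)\ge \br(\bar P)/c-2c+1 .
\end{equation}
Together these results require a rank of order $c(m+c)$ for fixed $d$.

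Our aim is to find the correct bound. We begin with $c=1$. Here we only record the constant which comes from the methods of \cite{klp,cy2}.

\begin{theorem}\label{one}
There is a function $\gamma_0(d)$ such that $r_{nc}(P)\le\gamma_0(d)\br(P)$ for every polynomial $P$ of degree $\le d$ over a perfect field $k$. For infinite $k$ one can take $\gamma_0(d)=d^22^d$.
\end{theorem}

In the general case the polynomials need not be homogeneous, their degrees may differ, and the characteristic is arbitrary. Throughout, $d\ge2$ and $c,m\ge1$.

\begin{theorem}\label{main}
There is a function $\gamma(d)$ such that for every perfect field $k$ and every family $\bar P$ of $c$ polynomials of degrees $\le d$ over $k$,
\[
r_{nc}(\bar P)\ge\gamma(d)\,c\,m\quad\Longrightarrow\quad\kk(\bar P)\ge m .
\]
For infinite $k$ one can take $\gamma(d)=38d^32^d$.
\end{theorem}

This follows from Theorem \ref{one} and our main result, which replaces the term $2c$ in \eqref{old} by an absolute constant.

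\begin{theorem}\label{birch}
Let $\bar P$ be a family of $c$ polynomials of degrees $\le d$ over a perfect field. If $\br(\bar P)\ge38\,c\min(d,1+\ln c)$, then
\[
\kk(\bar P)\ge\br(\bar P)/c-45 .
\]
\end{theorem}

The next statement gives the matching lower bounds.

\begin{proposition}\label{examples}
There are families $\bar P$ of $c$ forms of degrees $\le d$ of each of the following kinds.
\begin{enumerate}
\item Over $\mQ$, with $\br(\bar P)=cm$ and $\kk(\bar P)=m-1$.
\item Over any perfect field having an extension of degree $c$, and for any $m\ge2$, with $r_{nc}(\bar P)\ge\binom d{\lfloor d/2\rfloor}\,c\,\lfloor m/2\rfloor$ and $\kk(\bar P)<m$.
\item Over $\mQ$, with $\br(\bar P)\ge ec/5$ and $\kk(\bar P)<0$, provided that the number $e:=\min(d,\lfloor\log_4c\rfloor)$ is at least $3$.
\end{enumerate}
\end{proposition}

\begin{corollary}
Let $B(d,c,m)$ be the least integer such that $\br(\bar P)\ge B(d,c,m)$ implies $\kk(\bar P)\ge m$ over all perfect fields. Then, with absolute implied constants,
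\[
B(d,c,m)\asymp c\,\bigl(m+\min(d,\ln c)\bigr),
\]
and $cm<B(d,c,m)\le c(m+45)$ for $m\ge38\min(d,1+\ln c)$. The corresponding threshold for the nc-rank over infinite perfect fields is $2^{d+O(\log d)}\,cm$ for all $m\ge2$.
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item The hypotheses only involve leading forms, so the conclusions hold for all fibers of the map $\bar P:V\to\mathbb A^c$.
\item In characteristic $0$ or $>d$ we have $r(P)\le r_{nc}(P)$. So Claim \ref{ah} holds over all perfect fields of such characteristic with $C(d,c,m)=\gamma(d)cm$. Since $\br(P)\le2r(P)$, the order in $c$ and $m$ is again optimal. We do not determine the growth in $d$ of the best constant for $r$.
\item Over finite fields our $\gamma(d)$ involves the constant of \cite{cy3}, which we do not estimate. We prove nothing over imperfect fields; see \cite{bdlz} for polynomial bounds in that case.
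\end{enumerate}
\end{remark}

We now describe the proof of Theorem \ref{birch}. Let $L$ be the span of the leading forms over $\bar k$. Its elements can have Birch rank as small as $\br(\bar P)/c$, which may be far below $c$. We therefore cannot afford to lose a dimension for each equation, as one does in \eqref{old}. Instead we introduce cones $\bL_j(\rho)\subset L$ of forms of degree $j$ which are, in a suitable sense, singular in codimension $\rho$ relative to the equations of lower degree. We bound the dimensions of these cones independently of $c$, by Galois descent and by interpolation on the space of polynomial curves in $\mX_{\bar P}$. A general graded subspace of $L$ of small codimension then avoids them. Letting $\rho$ run over a geometric progression, we obtain a flag $L=L^{(0)}\supset L^{(1)}\supset\cdots$. We bound $\kk(L^{(i)})$ by descending induction on $i$, using a Lefschetz theorem on the variety defined by $L^{(i+1)}$.

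\section{Definitions}\label{sec-def}

From now on $k$ is perfect and $K$ is its algebraic closure. We identify varieties with their sets of $K$-points and put $\dim\emptyset=-\infty$.

\begin{definition}
Let $P$ be a polynomial of degree $d\ge2$ over $k$, with leading form $P^{\tp}$.
\begin{enumerate}
\item $r(P)$ is the least $r$ such that $P^{\tp}=\sum_{i=1}^rQ_iR_i$ with forms $Q_i,R_i$ of positive degrees over $k$.\footnote{In \cite{kz} the factors may be inhomogeneous. This can only lower the rank of a form, so Theorem \ref{main} also holds with that definition.}
\item $\ti P(h_1,\dots,h_d)$ is the coefficient of $t_1\cdots t_d$ in $P(\sum t_ih_i)$, and $r_{nc}(P):=r(\ti P)$.
\item $\br(P)$ is the codimension in $V$ of $\{x:P^{\tp}(x)=0,\ dP^{\tp}(x)=0\}$.
\item All three ranks are $\infty$ for polynomials of degree $1$, and $0$ for constants. For a family $\bar P$ each of them is the minimum over the polynomials $\sum a_iP_i$ with $a\in k^c\setminus\{0\}$.
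\item For a $d$-linear form $T$ on $V^d$, the \emph{partition rank} $\pr(T)$ is the least number of terms in a decomposition of $T$ as a sum of products of two multilinear forms in complementary nonempty sets of arguments. We write $\pr_K(T)$ for the partition rank over $K$.
\item We put $Z_T:=\{x\in V^{d-1}:T(x,\cdot)=0\}$. For $k=\mF_q$ the \emph{analytic rank} is $\ar(T):=(d-1)\dim V-\log_q|Z_T(k)|$.
\item A \emph{cone} is a nonempty closed subset of a $K$-vector space which is stable under scalars. A \emph{weighted cone} is defined in the same way, for a linear action of $K^*$ with positive weights.
\end{enumerate}
\end{definition}

\begin{remark}\label{cones}
We use the following standard facts.
\begin{enumerate}
\item A homogeneous equation of positive degree lowers the dimension of a weighted cone by at most one.
\item The dimension of the zero set of a system of forms of positive degrees is an upper semicontinuous function of the coefficients.
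\item A linear map is finite on any cone which meets its kernel only at $0$.
\item Replacing the equations of a system by their leading forms does not decrease the dimension of the zero set.
\end{enumerate}
\end{remark}

\begin{claim}\label{reduce}
It suffices to prove Theorem \ref{birch} when the $P_i$ are forms and $k$ is infinite.
\end{claim}

\begin{proof}
Since $\br(\bar P)>0$, the $P_i$ are linearly independent modulo constants. Both $\kk$ and $\br$ depend only on their span, so we may assume that $\bar P$ is a basis adapted to the filtration by degree. Then the family $\bar P^{\tp}$ of leading forms is linearly independent and $\br(\bar P^{\tp})=\br(\bar P)$. Every nonzero $c\times c$ minor of the Jacobian matrix of $\bar P^{\tp}$ is the leading form of the corresponding minor for $\bar P$. So $\kk(\bar P)\ge\kk(\bar P^{\tp})$ by Remark \ref{cones}(4).

If $k$ is finite, let $k'$ be the perfect closure of $k(v)$. A nonzero form in the $k'$-span of $\bar P^{\tp}$ is proportional to $F_0+wF_1+\dots+w^nF_n$, where $w$ is transcendental over $k$, the $F_i$ lie in the $k$-span, and $F_0\ne0$. By Remark \ref{cones}(2) its Birch rank is at least $\br(F_0)$. So passing to $k'$ changes neither $\br$ nor $\kk$.
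\end{proof}

\section{Results from additive combinatorics and \'etale cohomology}

The first result is needed only for Theorem \ref{one} over finite fields.

\begin{theorem}[{\cite[Theorem 1.1]{cy3}, \cite[Theorem 2.5]{bl}}]\label{finite}
There is a constant $C_d$ such that every $d$-linear form $T$ over a finite field satisfies $\pr(T)\le C_d\ar(T)$ and $\ar(T)\le(d-1)\codim Z_T$.
\end{theorem}

We write $H^i$ for \'etale cohomology with coefficients in $\overline{\mQ}_\ell$, where $\ell$ is invertible in $K$, and $h$ for the hyperplane class.

\begin{claim}\label{coh}
Let $\mathbf X\subset\mP^N_K$ be a complete intersection of dimension $n$, possibly singular.
\begin{enumerate}
\item The restriction $H^i(\mP^N)\to H^i(\mathbf X)$ is bijective for $i<n$.
\item If $O\subset\mathbf X$ is open and $\Sigma\subset\mathbf X$ is closed, then $H^i(O)\to H^i(O\setminus\Sigma)$ is bijective for $i\le n-\dim\Sigma-2$.
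\end{enumerate}
\end{claim}

\begin{proof}
Both parts are well known. The complement of $\mathbf X$ is a union of $N-n$ affine open sets. By Artin vanishing and Poincar\'e duality, $H^i_c(\mP^N\setminus\mathbf X)=0$ for $i\le n$, which gives (1).

On a local complete intersection of pure dimension $n$ the complex $\overline{\mQ}_\ell[n]$ is perverse \cite[Lemma III.6.5]{kw}. Its $!$-restriction to $\Sigma$ therefore lies in ${}^pD^{\ge0}\subset D^{\ge-\dim\Sigma}$. So $H^i_{\Sigma\cap O}(O)=0$ for $i<n-\dim\Sigma$, which gives (2).
\end{proof}

On a singular variety, codimension is not subadditive under intersections. We use the following substitute for it.

\begin{definition}
Let $Z\subset X$ be cones in $V$ and let $\rho\ge0$ be an integer. We say that $Z$ is \emph{$\rho$-large in $X$} if $Y\cap Z\ne\{0\}$ for every cone $Y\subset X$ of dimension $>\rho$.
\end{definition}

\begin{claim}\label{pull}
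Let $Z$ be $\rho$-large in $X$, let $\pi:E\to V$ be linear, and let $Y\subset E$ be a cone with $\pi(Y)\subset X$. Then $\dim(Y\cap\pi^{-1}Z)\ge\dim Y-\rho$. In particular, the intersection of a $\rho$-large and a $\rho'$-large cone is $(\rho+\rho')$-large.
\end{claim}

\begin{proof}
Let $e=\dim(Y\cap\pi^{-1}Z)$. Choose a subspace $E'$ of codimension $e$ which meets $Y\cap\pi^{-1}Z$ only at $0$. Since $\ker\pi\subset\pi^{-1}Z$, the map $\pi$ is finite on $Y\cap E'$. So $\pi(Y\cap E')$ is a cone in $X$ of dimension $\ge\dim Y-e$ which meets $Z$ only at $0$. Hence $\dim Y-e\le\rho$.
\end{proof}

\begin{proposition}\label{lefschetz}
Let $\bar R$ be a family of forms of positive degrees over $K$ with $\kk(\bar R)\ge2\rho+2$. Then every irreducible cone $Z\subset\mX_{\bar R}$ of codimension $\le\rho$ in $\mX_{\bar R}$ is $\rho$-large in $\mX_{\bar R}$.
\end{proposition}

\begin{proof}
We may assume that the codimension is exactly $\rho$. If all the forms are linear, the statement is clear. Otherwise $0\in\mX_{\bar R}^{\sing}$, so $\dim\mX_{\bar R}\ge2\rho+2$. Let $\mathbf X,\mathbf Z,\Sigma$ be the projectivizations of $\mX_{\bar R},Z,\mX^{\sing}_{\bar R}$. Then $n:=\dim\mathbf X>2\rho$ and $\dim\Sigma\le n-2\rho-2$.

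The variety $U=\mathbf X\setminus\Sigma$ is smooth, and by Claim \ref{coh} the group $H^{2\rho}(U)$ is spanned by $h^\rho$. So the cycle class of $\mathbf Z\cap U$ is $ah^\rho$ for some scalar $a$. A general linear section of $\mathbf X$ of dimension $\rho$ lies in $U$, is smooth, and meets $\mathbf Z$ transversally in $\deg\mathbf Z>0$ points. Hence $a\ne0$, and $h^\rho$ vanishes on $U\setminus\mathbf Z$. By Claim \ref{coh}(2) it vanishes on $\mathbf X\setminus\mathbf Z$. But $h^\rho$ is nonzero on every projective variety of dimension $\ge\rho$, so $\mathbf X\setminus\mathbf Z$ contains no such variety.
\end{proof}

\section{The case of a hypersurface}

In this section we prove Theorem \ref{one}. The Taylor expansion argument is that of \cite{klp}. The construction of rational points by interpolation follows \cite{cy1,cy2}; see also \cite{mz}. In the last step we do not ask for multilinear factors, and this saves a factor exponential in $d$.

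\begin{claim}\label{taylor}
Let $Z\subset\mathbb A^n$ be a closed subvariety defined over $k$, and let $z$ be a smooth $k$-point at which $Z$ has codimension $a$. There are forms $g_i^{(j)}$ of degree $j$ over $k$, for $1\le i\le a$ and $j\ge1$, such that every form $F$ of degree $e$ over $k$ vanishing on $Z$ lies in the ideal $(g_i^{(j)}:j\le e)$. If moreover $dF(z)=0$, then $F\in(g_i^{(j)}:j<e)$.
\end{claim}

\begin{proof}
Let $g_1,\dots,g_a\in k[[x]]$ be local equations of $Z-z$ at $0$ with independent linear terms, and let $g_i^{(j)}$ be their homogeneous components. Write $F(z+x)=\sum g_if_i$ in $k[[x]]$. The component of degree $e$ of the left side is $F(x)$, so $F=\sum_i\sum_{j=1}^eg_i^{(j)}f_i^{(e-j)}$. If $dF(z)=0$, comparing linear terms shows that all $f_i^{(0)}$ vanish.
\end{proof}

\begin{claim}\label{points}
Let $k$ be infinite. Consider $e$ equations over $k$ on $E_1\times\dots\times E_n$, each given by a multilinear form in a nonempty set of the arguments. Then the closure of the set of solutions over $k$ has codimension $\le e$.
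\end{claim}

\begin{proof}
We use induction on $n$. Suppose that $e'$ of the equations involve $E_n$. The set $S\subset E_1\times\dots\times E_{n-1}$ of $k$-solutions of the others has closure of codimension $\le e-e'$. Over each point of $S$ the solutions form a linear subspace of $E_n$ of codimension $\le e'$, in which $k$-points are dense. The claim follows from the theorem on the dimension of fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We may assume that $P$ is a form of degree exactly $d$. Put $T=\ti P$ and $R=\pr_K(T)$. For forms $g,f$ of degrees $j$ and $d-j$ we have
\begin{equation}\label{product}
\widetilde{gf}(h_1,\dots,h_d)=\sum_{S\subset[d],\ |S|=j}\ti g(h_S)\,\ti f(h_{[d]\setminus S}).
\end{equation}
Apply Claim \ref{taylor} over $K$ to a largest component of $\mX_P^{\sing}$. Together with \eqref{product} it gives $R\le2^d\br(P)$. In each term of a shortest partition decomposition of $T$ over $K$, let $Q_i$ be the factor which does not involve the last argument. The common zeros of $Q_1,\dots,Q_R$ lie in $Z_T$, so $\codim Z_T\le R$. For finite $k$, Theorem \ref{finite} now gives $r_{nc}(P)\le\pr(T)\le C_d\,d\,2^d\br(P)$.

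Let $k$ be infinite. Let $Z$ be the closure of $Z_T(k)$, and let $a$ be its codimension. The $Q_i$ are defined over an extension $k(\theta)$ of some degree $N$. Put $M=\lceil N/(d-1)\rceil$, and let $E$ be the $k$-space of $V$-valued polynomials in $t$ of degree $<M$. For $y\in E^{d-1}$ the conditions $Q_i(y(\theta))=0$ amount to $RN$ multilinear equations over $k$. If they hold, then for each $v\in V$ the polynomial $T(y(t),v)\in k[t]$ has degree $<N$ and vanishes at $\theta$, so it is zero. Evaluation at $M$ distinct elements of $k$ identifies $E^{d-1}$ with $(V^{d-1})^M$, and it maps these solutions into $Z_T(k)^M$. By Claim \ref{points} we get $Ma\le RN$, so $a\le(d-1)R$.

As $k$-points are dense in $Z$, there is a smooth $k$-point of $Z$ on a component of codimension $a$. By Claim \ref{taylor}, all the forms $T(\cdot,v)$ lie in an ideal generated by $(d-1)a$ forms over $k$ of positive degrees $<d$. Hence $r(T)\le(d-1)a\le d^22^d\br(P)$.
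\end{proof}

\section{Higher codimension}

In this section we prove Theorems \ref{birch} and \ref{main}. Let $\bar P$ satisfy the hypothesis of Theorem \ref{birch}. By Claim \ref{reduce} we assume that $k$ is infinite and the $P_i$ are forms. We may also assume that they are not all linear. We now write $V$ for $V\otimes K$, and we put
\[
\mX=\mX_{\bar P},\qquad b=\br(\bar P),\qquad\mu=b/c-2\ge36 .
\]
Let $L=\bigoplus_jL_j$ be the $K$-span of $\bar P$, graded by degree. Put $c_j=\dim L_j$ and $L_{<j}=\bigoplus_{i<j}L_i$. For a graded subspace $L'\subset L$ we define $\mX_{L'}$ and $\kk(L')$ using any homogeneous basis. Since $k$ is perfect, a Galois stable subspace of $L_j$ is spanned by forms defined over $k$.

\begin{definition}\label{Lambda}
Let $K^*$ act on $V\times L_{<j}$ with weight $1$ on $V$ and weight $j-i$ on $L_i$. We denote by $\Lambda_j(\rho)$ the set of $F\in L_j$ for which there is a weighted cone $\Gamma\subset\mX\times L_{<j}$ such that
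\begin{enumerate}
\item $dF(x)=dQ(x)$ for all $(x,Q)\in\Gamma$;
\item the projection $\Gamma\to\mX$ is finite, and its image is $\rho$-large in $\mX$.
\end{enumerate}
We denote by $\bL_j(\rho)$ the closure of $\Lambda_j(\rho)$, and put $s(\rho)=\sum_j\dim\bL_j(\rho)$.
\end{definition}

Note that $\Lambda_1(\rho)=\{0\}$. If $j\ge2$ and $\rho\ge\dim V$, then the choice $\Gamma=\{0\}$ shows that $\Lambda_j(\rho)=L_j$. In the next four claims $j\ge2$.

\begin{claim}\label{semigroup}
The sets $\bL_j(\rho)$ are Galois stable cones, increasing with $\rho$, and
\[
\bL_j(\rho)+\bL_j(\rho')\subset\bL_j(\rho+\rho').
\]
The cone $\bL_j(2\rho)$ contains a linear subspace of dimension $\dim\bL_j(\rho)$.
\end{claim}

\begin{proof}
The first assertions are clear from the definition. Let $\Gamma,\Gamma'$ correspond to $F\in\Lambda_j(\rho)$ and $F'\in\Lambda_j(\rho')$. The fiber product $\Gamma\times_{\mX}\Gamma'$ is finite over $\mX$. So its image under $(x,Q,Q')\mapsto(x,Q+Q')$ is a weighted cone which is finite over $\mX$. By Claim \ref{pull} this cone shows that $F+F'\in\Lambda_j(\rho+\rho')$. Now take closures.

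Let $F$ be a smooth point of $\bL_j(\rho)$ on a largest component. The cone $\bL_j(2\rho)$ contains $\bL_j(\rho)-F$. Since its ideal is homogeneous, it also contains the tangent cone of $\bL_j(\rho)-F$ at $0$, which is the required subspace.
\end{proof}

The next claim returns from relative singularities to ordinary ones. Its point is that the equations of lower degree are paid for once, and not once for each summand.

\begin{claim}\label{transfer}
Let $\pi_1,\dots,\pi_N:E\to V$ be linear maps, and let $Y\subset E$ be a cone with $\pi_\nu(Y)\subset\mX$ for all $\nu$. Suppose that the forms $P_i\circ\pi_\nu$ span a space of dimension $\le e$. If $F_1,\dots,F_N\in\bL_j(\rho)$ and $\Psi=\sum_\nu F_\nu\circ\pi_\nu$, then
\[
\dim\{y\in Y:d\Psi(y)=0\}\ge\dim Y-N\rho-e .
\]
In particular, $\br(F)\le\rho+2c$ for every $F\in\bL_j(\rho)$.
\end{claim}

\begin{proof}
By Remark \ref{cones}(2) we may assume that $F_\nu\in\Lambda_j(\rho)$. Let $\Gamma_\nu$ be the corresponding weighted cones, and let $Z_\nu\subset\mX$ be their images. The weighted cone
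\[
\ti Y=\{(y,Q_1,\dots,Q_N):y\in Y,\ (\pi_\nu y,Q_\nu)\in\Gamma_\nu\text{ for all }\nu\}
\]
is finite over $Y$, with image $Y\cap\bigcap_\nu\pi_\nu^{-1}Z_\nu$. By Claim \ref{pull}, $\dim\ti Y\ge\dim Y-N\rho$.

The linear map $(Q_\nu)\mapsto\sum_\nu Q_\nu\circ\pi_\nu$ from $L_{<j}^N$ to polynomials on $E$ respects degrees and has rank $\le e$. So its kernel is defined by at most $e$ weighted homogeneous equations, which cut out in $\ti Y$ a subset of dimension $\ge\dim Y-N\rho-e$. At each point of this subset
\[
d\Psi(y)=\sum_\nu\pi_\nu^*\,dF_\nu(\pi_\nu y)=\sum_\nu\pi_\nu^*\,dQ_\nu(\pi_\nu y)=d\Bigl(\sum_\nu Q_\nu\circ\pi_\nu\Bigr)(y)=0 .
\]
The projection to $Y$ is finite, and the inequality follows. For the last statement take $N=1$, $\pi_1=\mathrm{id}$, $Y=\mX$ and $e=c$.
\end{proof}

We now bound the dimension of a linear subspace of $\bL_j(\rho)$ in two ways. The first combines a Harder--Narasimhan argument with the analysis of greedy covers in \cite{lovasz}. Write $H_u=1+\frac12+\dots+\frac1u$.

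\begin{claim}\label{galois}
If $\bL_j(\rho)$ contains a subspace $T$ of dimension $u\ge1$, then $\dfrac u{H_u}\le\dfrac{c_j}c\cdot\dfrac\rho\mu$.
\end{claim}

\begin{proof}
For a subspace $A\subset L_j$ let $f(A)$ be the average of $\dim(A\cap T')$ over the finitely many Galois conjugates $T'$ of $T$. Then
\[
f(A+B)+f(A\cap B)\ge f(A)+f(B).
\]
Let $\alpha$ be the maximum of $f(A)/\dim A$ over $A\neq0$. Taking $A=L_j$ gives $\alpha\ge u/c_j$. By the displayed inequality, the subspaces with $f(A)=\alpha\dim A$ are closed under sums. The largest one, $U$, is therefore nonzero and Galois stable. All the spaces $U\cap T'$ have the same dimension $u'=\alpha\dim U\le u$.

Let $A\subset U$ have codimension $w>0$. The average dimension of $(A+(U\cap T'))/A$ is $u'-f(A)\ge\alpha w$. So adding a suitable $U\cap T'$ to $A$ lowers the codimension to some $w'\le w-\lceil\alpha w\rceil$, and then $\sum_{w'<v\le w}1/\lceil\alpha v\rceil\ge1$. Starting from $A=0$, we reach $U$ in $n$ steps, where
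\[
n\le\sum_{v=1}^{\dim U}\frac1{\lceil\alpha v\rceil}\le\int_0^{\dim U}\frac{dv}{\lceil\alpha v\rceil}=\frac{H_{u'}}\alpha\le\frac{c_jH_u}u .
\]
By Claim \ref{semigroup}, $U\subset\bL_j(n\rho)$. Since $U$ contains a nonzero form defined over $k$, Claim \ref{transfer} gives $b\le n\rho+2c$, that is, $c\mu\le n\rho$.
\end{proof}

The second bound removes the logarithm at the cost of a factor $d$. It uses interpolation as in the previous section, but now the form varies with the parameter as well.

\begin{claim}\label{curves}
If $\bL_j(\rho)$ contains a subspace $T$ of dimension $u\ge1$, then $u\,(b-2cd)\le d\,c_j\,\rho$.
\end{claim}

\begin{proof}
Let $T$ be defined over a finite Galois extension $k(\theta)$. Choose $a_1,\dots,a_n\in k$ such that the elements $\sigma\theta+a_i$, for $\sigma\in\operatorname{Gal}(k(\theta)/k)$, are distinct. Call these elements $\theta_1,\dots,\theta_N$, and put $T_\nu=\sigma T$ if $\theta_\nu=\sigma\theta+a_i$. Then $T_\nu\subset\bL_j(\rho)$, and the Galois group permutes the pairs $(\theta_\nu,T_\nu)$. Since $k$ is infinite, $N$ can be arbitrarily large. Put
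\[
N'=\lfloor N(1-u/c_j)\rfloor,\qquad M=\lfloor Nu/(dc_j)\rfloor .
\]

Consider the $L_j$-valued polynomials $F_t$ of degree $\le N'$ in $t$ such that $F_{\theta_\nu}\in T_\nu$ for all $\nu$. They form a Galois stable space, which is nonzero because $c_j(N'+1)>N(c_j-u)$. Fix a nonzero such $F_t$ defined over $k$, and distinct $t_1,\dots,t_M\in k$ with $F_{t_i}\ne0$. Then $\br(F_{t_i})\ge b$ for all $i$.

Let $E$ be the $K$-space of $V$-valued polynomials $y(t)$ of degree $<M$, and let $\pi_\nu(y)=y(\theta_\nu)$. The coefficients of the polynomials $P_i(y(t))$ are at most $cdM$ forms on $E$, and their span contains all the $P_i\circ\pi_\nu$. Let $Y$ be their zero set. Then $\pi_\nu(Y)\subset\mX$ and $\dim Y\ge M\dim V-cdM$.

The polynomial $F_t(y(t))$ has degree $\le N'+d(M-1)<N$ in $t$. By Lagrange interpolation there are $\tau_\nu\in K$, independent of $y$, such that
\[
\Psi(y):=\sum_{i=1}^MF_{t_i}(y(t_i))=\sum_{\nu=1}^N\tau_\nu F_{\theta_\nu}(y(\theta_\nu)).
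\]
Let $S=\{y\in Y:d\Psi(y)=0\}$. The second expression for $\Psi$ and Claim \ref{transfer} give
\[
\dim S\ge M\dim V-2cdM-N\rho .
\]
On the other hand, $y\mapsto(y(t_i))_i$ identifies $E$ with $V^M$. By the first expression for $\Psi$, it maps $S$ into $\prod_i\mX^{\sing}_{F_{t_i}}$. So $\dim S\le M(\dim V-b)$. Hence $M(b-2cd)\le N\rho$, and we let $N\to\infty$.
\end{proof}

\begin{corollary}\label{small}
We have $s(\rho)\le\rho/18$ for all $\rho$. If $\rho<\mu$, then $s(\rho)=0$ and $s(3\rho)\le22$.
\end{corollary}

\begin{proof}
A nonzero cone contains a line, so Claim \ref{galois} with $u=1$ shows that $s(\rho)=0$ for $\rho<\mu$. In general put $u_j=\dim\bL_j(\rho)$, and suppose that $s=s(\rho)>0$. By Claim \ref{semigroup}, $\bL_j(2\rho)$ contains a subspace of dimension $u_j$. Summing Claims \ref{galois} and \ref{curves} over the $j$ with $u_j>0$, we get
\[
\frac s{H_s}\le\sum_j\frac{u_j}{H_{u_j}}\le\frac{2\rho}\mu,\qquad s\,(b-2cd)\le2cd\rho .
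\]
If $b\ge38cd$, the second inequality gives $s\le\rho/18$. Otherwise $b\ge38c(1+\ln c)$, so $\mu\ge36H_c\ge36H_s$, and the first inequality gives the same bound. Finally, $s/H_s$ increases with $s$ and $23/H_{23}>6$. So the first inequality gives $s(3\rho)\le22$ for $\rho<\mu$.
\end{proof}

The following proposition is the inductive step.

\begin{proposition}\label{step}
Let $L''\subset L'\subset L$ be graded subspaces, and let $s=\dim L'/L''$. Suppose that $\kk(L'')\ge2\rho+2$ and that $L'_j\cap\Lambda_j(\rho)=\{0\}$ for all $j$. Then $\kk(L')\ge\rho+2-2s$.
\end{proposition}

\begin{proof}
We may assume that $s\ge1$. Put $n=\dim\mX_{L''}=\dim V-\dim L''$. Suppose that $\kk(L')\le\rho+1-2s$, that is,
\[
\dim\mX^{\sing}_{L'}\ge n-\rho+(s-1).
\]
Let $R_1,\dots,R_l$ be a homogeneous basis of $L''$, and let $C$ be a graded complement of $L''$ in $L'$. For $F\in C\setminus\{0\}$ put
\[
S_F=\{x\in\mX_{L''}:dF(x)\wedge dR_1(x)\wedge\dots\wedge dR_l(x)=0\}.
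\]
These sets cover $\mX^{\sing}_{L'}$ and are parametrized by $\mP^{s-1}$. So $\dim S_F\ge n-\rho$ for some $F$. By Remark \ref{cones}(4) we may replace $F$ by its leading form, and so assume that $F\in C$ is homogeneous, of degree $j$ say. Let $Z$ be a largest component of the cone $S_F$. By Proposition \ref{lefschetz}, $Z$ is $\rho$-large in $\mX_{L''}$. Since $\mX\subset\mX_{L''}$, the cone $Z\cap\mX$ is $\rho$-large in $\mX$.

We have $\dim\mX^{\sing}_{L''}\le n-2\rho-2\le\dim Z-2$. On $Z\setminus\mX^{\sing}_{L''}$ the differentials $dR_i(x)$ are independent, so
\[
dF(x)=\sum_ia_i(x)\,dR_i(x)
\]
for unique regular functions $a_i$. By uniqueness, $a_i$ is homogeneous of degree $j-\deg R_i$. Being regular outside of codimension $2$, the $a_i$ extend to the normalization of $Z$, so they are integral over $K[Z]$. A homogeneous rational function which is integral over $K[Z]$ vanishes if its degree is negative, and is constant if its degree is zero. Therefore
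\[
F':=F-\sum_{\deg R_i=j}a_iR_i
\]
is a nonzero element of $L'_j$, and $dF'=\sum_{\deg R_i<j}a_i\,dR_i$ on the normalization of $Z$.

Let $\Gamma_0\subset Z\times L_{<j}$ be the image of the normalization under the map $\bigl(x,\sum_{\deg R_i<j}a_iR_i\bigr)$. It is a weighted cone, finite and surjective over $Z$. So $\Gamma=\Gamma_0\cap(\mX\times L_{<j})$ is finite over $\mX$ with image $Z\cap\mX$, and it satisfies Definition \ref{Lambda} for $F'$. Thus $0\ne F'\in L'_j\cap\Lambda_j(\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birch}]
Let $\rho_0$ be the largest integer $<\mu$, and put $\rho_i=3^i\rho_0$. Fix $I\ge1$ with $\rho_I\ge\dim V$. Choose a general complete flag in each $L_j$. For $0\le i\le I$ let $L_j^{(i)}$ be its member of codimension $\dim\bL_j(\rho_i)$, so that $L_j^{(i)}\cap\bL_j(\rho_i)=\{0\}$. Put $L^{(i)}=\bigoplus_jL_j^{(i)}$. Since $s(\rho_0)=0$, we have
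\[
L=L^{(0)}\supset L^{(1)}\supset\dots\supset L^{(I)},\qquad\dim L^{(i)}/L^{(i+1)}\le s(\rho_{i+1}).
\]

We show by descending induction that $\kk(L^{(i)})\ge2\rho_{i-1}+2$ for $1\le i\le I$. The space $L^{(I)}$ consists of linear forms, so $\kk(L^{(I)})=\infty$. If the inequality holds for $i+1$, then Proposition \ref{step} and Corollary \ref{small} give
\[
\kk(L^{(i)})\ge\rho_i+2-2s(\rho_{i+1})\ge\rho_i+2-\rho_i/3=2\rho_{i-1}+2 .
\]
One more application of Proposition \ref{step} gives
\[
\kk(L)\ge\rho_0+2-2s(3\rho_0)\ge(\mu-1)+2-44=b/c-45 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\gamma(d)=38d\,\gamma_0(d)$. If $r_{nc}(\bar P)\ge\gamma(d)cm$, then $\br(\bar P)\ge38cdm$ by Theorem \ref{one}. Theorem \ref{birch} gives $\kk(\bar P)\ge38dm-45\ge m$.
\end{proof}

\section{Examples}

In this section we prove Proposition \ref{examples}. The first two examples are restrictions of scalars. Let $k'/k$ be an extension with basis $e_1,\dots,e_c$, and let $F$ be a form on a $k$-space $W$. Define forms on the $k$-space $V=W\otimes k'$ by $P_i(x)=\operatorname{Tr}_{k'/k}(e_iF(x))$. Over $K$ we have $V=W^c$, with components $x^\sigma$ indexed by the embeddings $\sigma:k'\to K$. The span of $\bar P$ becomes the span of the forms $F(x^\sigma)$, so $\kk(\bar P)=\kk(F)$. The nontrivial $k$-linear combinations of $\bar P$ are the forms
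\[
P_\lambda=\sum_\sigma\sigma(\lambda)F(x^\sigma),\qquad\lambda\in k'\setminus\{0\},
\]
and all the coefficients $\sigma(\lambda)$ are nonzero.

\begin{proof}[Proof of (1)]
Take $k=\mQ$ and $F=x_1^d+\dots+x_m^d$. Then $\kk(F)=m-1$ and $\br(P_\lambda)=cm$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $e=\lfloor d/2\rfloor$, $m'=\lfloor m/2\rfloor$, $D=\binom de\,cm'$ and $n=4D$. Let
\[
g(x)=\sum_{a=1}^nx_{a,1}\cdots x_{a,e},\qquad f(y)=\sum_{a=1}^ny_{a,1}\cdots y_{a,d-e},
\]
and let $F$ be the sum of $m'$ copies of $g(x)f(y)$ in disjoint sets of variables. It is singular where all $2m'$ factors vanish, so $\kk(F)\le2m'-1<m$.

By \eqref{product} we have $\ti P_\lambda=\sum_{i=1}^Dw_i\phi_i\phi_{D+i}$ with all $w_i\ne0$, where the $\phi_i$ are copies of the forms $\ti g(h_S)$ and $\ti f(h_{[d]\setminus S})$. No two of the $\phi_i$ share a monomial. So a nontrivial linear combination of them is a sum of $n$ copies, in disjoint sets of variables, of a nonconstant polynomial of degree $\le1$ in each variable. Its differential thus vanishes only in codimension $\ge n$. It follows that the map $\phi=(\phi_i)_{i\le2D}$ is smooth outside of codimension $n-2D=2D$. Where $\phi$ is smooth, $d\ti P_\lambda$ vanishes only on $\phi^{-1}(0)$. So the zero set of $d\ti P_\lambda$ has codimension $\ge2D$. For a form of rank $r$ this codimension is at most $2r$. Hence $r_{nc}(P_\lambda)\ge D$.
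\end{proof}

\begin{proof}[Proof of (3)]
Since $\binom{2e}e\le4^e\le c$, we have $t:=\lfloor c/\binom{2e}e\rfloor\ge1$. Put $c'=t\binom{2e}e$. This number is even and is at least $\max(20,c/2)$. Put $n=c'/2-1$, so that $n\ge9$ and $n\ge c/5$.

Let $k'$ be a number field of degree $2e$ whose Galois closure has group $S_{2e}$, and view $V=(k')^n$ as a $\mQ$-space. Over $K$ it is a sum of $2e$ spaces $V_\sigma$ of dimension $n$. For each set $\omega$ of $e$ embeddings put $W_\omega=\bigotimes_{\sigma\in\omega}V_\sigma^\vee$. The space $W=\bigoplus_\omega W_\omega$ of forms of degree $e$ is defined over $\mQ$. A point $G\in W^t$ has $c'$ components $G_{i,\omega}\in W_\omega$. For $\lambda\in K^{c'}$ put $G_\lambda=\sum\lambda_{i,\omega}G_{i,\omega}$. Call $\lambda$ \emph{full} if for each $\omega$ some $\lambda_{i,\omega}$ is nonzero. For full $\lambda$ the linear map $G\mapsto G_\lambda$ is onto $W$.

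Let $U\subset V$ be the set of $x$ with at least $e$ nonzero components $x_\sigma$. Its complement has codimension $(e+1)n$. For $x\in U$, the image of the map $W\to V^\vee$, $F\mapsto dF(x)$, contains every $\xi\in V_\sigma^\vee$ with $\xi(x_\sigma)=0$. To see this, multiply $\xi$ by linear forms on $e-1$ other summands which take the value $1$ at $x$. So the map has rank $\ge2e(n-1)$, and
\[
\dim\{(G,\lambda,x):\lambda\text{ full},\ x\in U,\ dG_\lambda(x)=0\}\le\dim W^t+c'+2e .
\]
Since $(e-2)(n-2)\ge6$, we have $c'+2e\le en$. Hence for $G$ in a nonempty open set the forms $G_{i,\omega}$ are linearly independent, and $\br(G_\lambda)\ge en$ for all full $\lambda$.

Choose such a $G$ defined over $\mQ$. The Galois group permutes the $G_{i,\omega}$, so their span has a basis $\bar P$ defined over $\mQ$. The group is transitive on the sets $\omega$, so every nonzero rational element of the span is $G_\lambda$ with $\lambda$ full. Thus $\br(\bar P)\ge en\ge ec/5$. On the other hand, half of the $G_{i,\omega}$ vanish on a given subspace $\{x_\sigma=0\}$. So $\mX_{\bar P}$ has codimension $\le n+c'/2<c'$, and $\kk(\bar P)<0$. To obtain exactly $c$ forms, add $c-c'$ new variables to $V$ and include them in the family. This changes neither $\br$ nor $\kk$.
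\end{proof}

\end{document}
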